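\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\add{\operatorname{add}}
\def\coh{\operatorname{coh}}
\def\Coker{\operatorname{Coker}}
\def\Db{\mathsf{D^b}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathbb{F}}
\def\Fr{\mathrm{Fr}}
\def\ge{\geqslant}
\def\Hom{\operatorname{Hom}}
\def\id{\mathrm{id}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\lten{\otimes^{\mathbf{L}}}
\def\OO{\mathcal{O}}
\def\op{\mathrm{op}}
\def\PP{\mathbb{P}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\syz{\Omega}
\def\Tor{\operatorname{Tor}}
\def\Z{\mathbb{Z}}
\begin{document}
\title{On Auslander's condition and its uniform version over noetherian rings}
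\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Auslander's condition on a noetherian ring asks that the eventual vanishing of $\Ext^i(M,N)$ begin by a degree depending only on $M$.
Its uniform version asks for a degree independent of $M$.
First, over each finite field, we construct a commutative complete local ring of dimension one that satisfies Auslander's condition but not the uniform one.
Next, we construct finite-dimensional algebras with the same property.
One of them satisfies Auslander's condition on both sides, and another on one side only.
The bounds are expressed through exact sequences like those that define reducing homological dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Auslander conjectured that every Artin algebra $\Lambda$ satisfies the first of the following two conditions.
Huneke and Jorgensen \cite{HJ} use the second to define AB rings.
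\begin{itemize}
\item[(AC)]
For each finitely generated $\Lambda$-module $M$ there is an integer $b$ such that $\Ext_\Lambda^{\gg0}(M,N)=0$ implies $\Ext_\Lambda^{>b}(M,N)=0$ for all finitely generated $\Lambda$-modules $N$.
\item[(UAC)]
The same holds with an integer $b$ that does not depend on $M$.
\end{itemize}
Jorgensen and \c{S}ega \cite{JS} disproved the conjecture; see also Smal\o\ \cite{Sm}.
Christensen and Holm \cite{CH1,CH2} then made a systematic study of the rings satisfying (AC), which left two basic questions.
Does (AC) imply (UAC) for Artin algebras, or for commutative local rings?
Does (AC) pass from an Artin algebra to its opposite?

The two conditions agree for Gorenstein local rings; see \cite{CH2}.
They differ for Nagata's regular ring, but only because its Krull dimension is infinite.
The question for local rings is recorded as open in \cite[3.1(iii)]{FJWW}.
The recent examples of \cite{KLS,LN} show that (UAC) does not localize, but they do not address it.
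The algebra of infinite finitistic dimension in \cite{O} fails (UAC), but to our knowledge it is not known to satisfy (AC).

We answer both questions in the negative, starting with the commutative case.

\begin{thm}\label{main1}
Let $k$ be a finite field.
Let $R$ be the quotient of $k[[t,y,a_1,a_2,a_3,w_1,w_2,w_3,u_1,u_2]]$ by the ideal generated by
$$
y^2,\qquad a_iw_i-yw_{i+1}\ \ (i\in\Z/3),\qquad tv,\qquad vv',
$$
where $v,v'$ run through the eight variables $a_i,w_i,u_j$, and the three products $a_iw_i$ are left out of the last family.
Then $R$ is a local ring of dimension one that satisfies {\rm(AC)} but not {\rm(UAC)}.
\end{thm}

For Artin algebras we have the following, where the algebras have finitistic dimension at most two on either side.

\begin{thm}\label{main2}
Let $k$ be an algebraic extension of $\F_p$.
\begin{enumerate}[\rm(1)]
\item
There is a $k$-algebra $\Lambda$ of dimension $10$ such that $\Lambda$ satisfies {\rm(AC)} and $\Lambda^\op$ does not.
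In particular, $\Lambda$ does not satisfy {\rm(UAC)}.
\item
If $k$ is infinite, then there is a $k$-algebra $\Lambda$ of dimension $8p+26$ such that both $\Lambda$ and $\Lambda^\op$ satisfy {\rm(AC)}, but neither satisfies {\rm(UAC)}.
\end{enumerate}
\end{thm}

Our bounds are related to an idea from the theory of reducing homological dimensions of Araya and Celikbas \cite{ArC} and Araya and Takahashi \cite{AT}.
An exact sequence $0\to M^{\oplus a}\to L\to\syz^nM^{\oplus b}\to0$ with $L$ homologically small carries the vanishing of $\Ext$ from high degrees down to low degrees.
In \cite[Corollary 3.8]{AT} this yields (UAC) for a local ring all of whose modules have finite reducing projective dimension.
In our examples, the relevant modules acquire a similar sequence only after passing to a syzygy, and the number of syzygies needed is unbounded.
In Theorem \ref{main1}, one further sequence of this kind disposes of all the other modules.

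In Section \ref{s2} we set up the form of reducing sequences that we need.
Section \ref{s3} contains the proof of Theorem \ref{main1}.
In Section \ref{s4} we compute syzygies and Ext modules over trivial extensions of hereditary algebras.
Section \ref{s5} applies this to self-maps of the projective line and proves Theorem \ref{main2}.

\section{Reducing sequences and Auslander bounds}\label{s2}

This section fixes terminology and records how reducing sequences bound the vanishing of Ext.
Here $\Lambda$ is either a commutative noetherian local ring or a finite-dimensional algebra over a field.
Modules are finitely generated right modules, and $\syz M$ is the syzygy of $M$ in its minimal projective resolution.
We write $\add M$ for the category of direct summands of finite direct sums of copies of $M$.

\begin{dfn}
Put $e(M,N)=\sup\{i\mid\Ext_\Lambda^i(M,N)\ne0\}$, with $\sup\emptyset=-\infty$.
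An integer $b$ is an {\em Auslander bound} for $M$ if $e(M,N)<\infty$ implies $e(M,N)\le b$ for every module $N$.
Thus (AC) says that each module has an Auslander bound, and (UAC) says that all modules have a common one.
\end{dfn}

\begin{rem}\label{dual}
Let $\Lambda$ be a finite-dimensional $k$-algebra and $D=\Hom_k(-,k)$.
Then $\Ext_\Lambda^i(M,N)\cong\Ext_{\Lambda^\op}^i(DN,DM)$, so (UAC) is left-right symmetric.
Also, $\Lambda^\op$ satisfies (AC) if and only if for each $\Lambda$-module $N$ the finite values of $e(-,N)$ are bounded above.
\end{rem}

We modify the sequences of \cite{ArC,AT} by allowing an extra direct summand on the left.
Only projective middle terms are needed.

\begin{dfn}
A {\em reducing sequence} for $M$ is an exact sequence
\begin{equation}\label{red}
0\to M^{\oplus a}\oplus M'\to P\to\syz^nM^{\oplus b}\to0
\end{equation}
in which $P$ is projective, $a,b>0$ and $n\ge0$.
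\end{dfn}

\begin{lem}\label{shift}
Suppose that \eqref{red} is exact.
For all $i>0$ and all modules $N$ one has
$$
\Ext_\Lambda^i(M,N)^{\oplus a}\oplus\Ext_\Lambda^i(M',N)\cong\Ext_\Lambda^{i+n+1}(M,N)^{\oplus b},
$$
and likewise for $\Tor$.
In particular, $0$ is an Auslander bound for $M$.
\end{lem}

\begin{proof}
The isomorphisms are dimension shifting.
If $0<e(M,N)<\infty$, then $i=e(M,N)$ makes the left side nonzero and the right side zero.
\end{proof}

The next proposition is a form of the classical argument for ultimately closed resolutions \cite{J}; compare \cite[\S1]{CH2}.

\begin{prop}\label{bound}
Let $M$ be a module satisfying one of the following.
\begin{enumerate}[\rm(a)]
\item
The syzygies of $M$ fall into finitely many isomorphism classes.
\item
The ring $\Lambda$ is a finite-dimensional algebra, and there is a module $W$ with $\syz^iM\in\add W$ for all $i\gg0$.
\end{enumerate}
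Then $\syz^sM$ has a reducing sequence for some $s\ge0$, and $s$ is an Auslander bound for $M$.
\end{prop}

\begin{proof}
There are only finitely many categories $\add\syz^iM$; in case (b) this follows from the Krull--Schmidt theorem.
Hence $\add\syz^sM=\add\syz^{s+n+1}M$ for some $s,n\ge0$.
So $\syz^sM\oplus M'\cong\syz^{s+n+1}M^{\oplus b}$ for some $M'$ and $b>0$.
The projective cover of $\syz^{s+n}M^{\oplus b}$ now gives a reducing sequence for $\syz^sM$.
Apply Lemma \ref{shift} and shift dimension by $s$.
\end{proof}

\section{Auslander bounds over some local rings of dimension one}\label{s3}

In this section we prove (AC) for a family of local rings over finite fields.
We then show that one member of the family fails (UAC).

\begin{dfn}\label{ring}
Let $k$ be a field and $A=k[y]/(y^2)$.
Let $V$ be a finite-dimensional $k$-vector space with a symmetric bilinear map $*:V\times V\to V$, not required to be associative.
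Assume that
$$
V=ku_1\oplus ku_2\oplus V',\qquad u_1*V=u_2*V=0,\qquad V*V\subseteq V'.
$$
Define the commutative $A[[t]]$-algebra
$$
R=A[[t]]\oplus(A\otimes_kV),\qquad tv=0,\qquad vv'=y(v*v')\quad(v,v'\in V).
$$
The product is associative because $y^2=0$.
The ring $R$ is local and module-finite over $k[[t]]$, of dimension one and depth zero.
It is free as an $A$-module.

Put $B=R/VR=A[[t]]$ and $J=tR\oplus VR$.
We regard $A=R/J$ as an $R$-module.
Since $tR\cong B$ and $u_jR\cong A$, the inclusion of $J$ gives a reducing sequence for $A$:
\begin{equation}\label{redA}
0\to A^{\oplus2}\oplus B\oplus V'R\to R\to A\to0.
\end{equation}
\end{dfn}

The artinian quotient $R/tR$ is a ring of the kind studied in \cite{AIS}.
We denote length by $\ell$ and Betti numbers by $\beta_n$.

\begin{lem}\label{double}
Let $M$ and $N$ be $R$-modules.
\begin{enumerate}[\rm(1)]
\item
If $N\ne0$, then $\ell(\Ext_R^n(A,N))\ge2^{n-1}$ for all $n>0$.
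\item
If $M$ has bounded Betti numbers, then $\Tor_n^R(M,A)=0=\Tor_n^R(M,B)$ for all $n>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{shift} and \eqref{redA}, the length in question at least doubles when $n>0$ increases by one.
So it is enough to show $\Ext_R^1(A,N)\ne0$.

Suppose not.
Then every homomorphism $J\to N$ is multiplication by an element of $N$.
Put $N'=(0:_NV)$, which is nonzero since the ideal $VR$ is nilpotent.
For $x\in N'$ there is a homomorphism $J=tR\oplus VR\to N$ that sends $t$ to $x$ and $VR$ to $0$.
Hence $x=tx'$ for some $x'\in N'$.
Thus $N'=tN'$, contrary to Nakayama's lemma.

(2) For $n>0$ the module $\Tor_n^R(M,A)^{\oplus2}\oplus\Tor_n^R(M,B)$ is a direct summand of $\Tor_{n+1}^R(M,A)$.
The lengths $\ell(\Tor_n^R(M,A))\le2\beta_n(M)$ are bounded, so all these modules vanish.
\end{proof}

Put $d=\dim_kV$, and let $\lambda>\lambda'$ be the roots of $x^2-dx-d$.
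Then $\lambda>d\ge2$ and $-1<\lambda'=-d/\lambda<0$.

\begin{lem}\label{growth}
Let $Y$ be a complex of $R$-modules whose total homology has finite length.
Then there is a real number $\alpha(Y)\ge0$ such that $\beta_n(Y)=\alpha(Y)\lambda^n+O(1)$ as $n\to\infty$.
\end{lem}

\begin{proof}
For a module $W$ put $h_n(W)=\ell(\Tor_n^R(Y,W))$, which is finite, and put $\beta_n=h_n(k)$.
The module $R'=R/yR=k[[t]]\oplus V$ has the free resolution $\cdots\xrightarrow{y}R\xrightarrow{y}R$.
Hence $h_n(R')\le\ell(\mathrm{H}(Y))$ for all $n$.
In $R'$ one has $V^2=tV=0$, so there are exact sequences of $R$-modules
$$
0\to k^{\oplus d}\oplus k[[t]]\to R'\to k\to0,\qquad
0\to k^{\oplus d}\to R'\to k[[t]]\to0.
$$
They give $\beta_{n+1}=d\beta_n+h_n(k[[t]])+O(1)$ and $h_n(k[[t]])=d\beta_{n-1}+O(1)$.
Therefore $\beta_{n+1}=d\beta_n+d\beta_{n-1}+O(1)$.

Put $c_n=\beta_{n+1}-\lambda'\beta_n$ and $c_n'=\beta_{n+1}-\lambda\beta_n$.
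Then $c_n=\lambda c_{n-1}+O(1)$ and $c_n'=\lambda'c_{n-1}'+O(1)$.
As $\lambda>1$, the sequence $c_n/\lambda^n$ converges to some $c$, and $c_n=c\lambda^n+O(1)$.
As $|\lambda'|<1$, the sequence $c_n'$ is bounded.
The assertion follows from $(\lambda-\lambda')\beta_n=c_n-c_n'$.
\end{proof}

The first half of the next proof compares orders of growth in a product of Poincar\'e series, as \c{S}ega does in \cite{Se}.
The second half uses a finite residue field to force periodicity, a familiar device that appears recently in \cite{L}.

\begin{thm}\label{ac}
Let $k$ be finite, and let $M$ be an $R$-module with $\Ext_R^{\gg0}(M,N)=0$ for some module $N\ne0$.
Then the syzygies of $M$ fall into finitely many isomorphism classes.
Consequently, $R$ satisfies {\rm(AC)}.
\end{thm}

\begin{proof}
First we show that $M$ has bounded Betti numbers.
Let $K$ be the Koszul complex on $t$, let $E$ be the injective hull of $k$, and put $Y=\Hom_R(N\otimes_RK,E)$.
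Since $R/tR$ is artinian, $M\otimes_RK$ and $Y$ have total homology of finite length.
For every module $W$ there is an isomorphism
\begin{equation}\label{eval}
W\lten_RY\cong\Hom_R(\RHom_R(W,N)\otimes_RK,E).
\end{equation}
Take $W=A$.
As $t$ annihilates $\Ext_R^n(A,N)$, this module embeds in $\mathrm{H}^n(\RHom_R(A,N)\otimes_RK)$.
By Lemma \ref{double}(1),
$$
2\beta_n(Y)\ge\ell(\Tor_n^R(A,Y))\ge\ell(\Ext_R^n(A,N))\ge2^{n-1}\qquad(n>0).
$$
So $\alpha(Y)>0$.

Now take $W=M$ in \eqref{eval}.
By hypothesis $M\lten_RY$ has total homology of finite length, and hence so does $Z=(M\otimes_RK)\lten_RY$.
One has $\beta_n(Z)=\sum_i\beta_i(M\otimes_RK)\,\beta_{n-i}(Y)$.
If $\alpha(M\otimes_RK)$ were positive, then $\beta_n(Z)/\lambda^n$ would tend to infinity, contrary to Lemma \ref{growth}.
Thus $\beta_n(M\otimes_RK)=\beta_n(M)+\beta_{n-1}(M)$ is bounded.

Next put $M_n=\syz^nM$.
Lemma \ref{double}(2) gives $\Tor_1^R(M_n,A)=0$.
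Tensoring $M_n$ with the exact sequence $0\to R\to R/tR\oplus B\to A\to0$, we see that $M_n$ is the fiber product of the diagram
\begin{equation}\label{diag}
M_n/tM_n\longrightarrow M_n\otimes_RA\longleftarrow M_n\otimes_RB.
\end{equation}
The left and middle terms are modules over the finite ring $R/tR$ with a bounded number of generators.
So they fall into finitely many isomorphism classes.
Since $\Tor_{>0}^R(M,B)=0$, the right term is the $n$th syzygy of $M\otimes_RB$ over the hypersurface $B=k[[t,y]]/(y^2)$.
Minimal resolutions over a hypersurface are eventually periodic \cite[Theorem 6.1]{E}, so the right terms also fall into finitely many isomorphism classes.
There are only finitely many homomorphisms from a finitely generated module to a finite one.
Hence there are finitely many diagrams \eqref{diag} up to isomorphism, and the first assertion follows.

By Proposition \ref{bound}, such an $M$ has an Auslander bound.
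For any other $M$, one has $e(M,N)=\infty$ for all $N\ne0$, so $0$ is an Auslander bound.
\end{proof}

To disprove (UAC) we use resolutions by square matrices whose entries change with the homological degree, in the spirit of \cite{GP,JS}.
In those papers the entries never repeat.
Here they become periodic, but only after a long time.

For matrices $\xi,\xi'$ with entries in $V$, let $\xi*\xi'$ be their matrix product formed with $*$.
A linear form $\varepsilon:V\to k$ defines a ring homomorphism $R\to A$ by $y\mapsto y$, $t\mapsto0$ and $v\mapsto\varepsilon(v)y$.
Let $A_\varepsilon$ denote the resulting $R$-module.

\begin{lem}\label{cpx}
Let $\xi_1,\xi_2,\dots$ be $r\times r$ matrices with entries in $V$.
Assume for all $n\ge1$ that
\begin{enumerate}[\rm(a)]
\item
$\xi_n+\xi_{n+1}+\xi_n*\xi_{n+1}=0$, and
\item
the operator $\eta\mapsto\xi_n*\eta$ on the space $V^r$ of columns is nilpotent.
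\end{enumerate}
Put $\partial_n=y\cdot1+\xi_n$.
Then $\cdots\xrightarrow{\partial_2}R^r\xrightarrow{\partial_1}R^r$ is a free resolution of $M=\Coker\partial_1$.
For $n>0$, one has $\Ext_R^n(M,A_\varepsilon)=0$ if and only if the matrices $C_n=1+\varepsilon(\xi_n)$ and $C_{n+1}=1+\varepsilon(\xi_{n+1})$ are both invertible.
\end{lem}

\begin{proof}
One has $\partial_n\partial_{n+1}=y(\xi_n+\xi_{n+1}+\xi_n*\xi_{n+1})=0$.
Consider the exact sequence $0\to VR\to R\to B\to0$.
On $B^r$ each $\partial_n$ is multiplication by $y$, whose kernel equals its image.
On $(VR)^r=V^r\oplus yV^r$ it sends $\eta+y\eta'$ to $y(\eta+\xi_n*\eta)$, so by (b) its kernel and its image both equal $yV^r$.
This proves the first assertion.

On $A_\varepsilon^r=k^r\oplus yk^r$ the transpose of $\partial_n$ acts as $yC_n^{\mathrm t}$.
Hence $\Ext_R^n(M,A_\varepsilon)\cong\Ker C_{n+1}^{\mathrm t}\oplus\Coker C_n^{\mathrm t}$ as vector spaces.
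\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $V$ have basis $a_i,w_i\ (i\in\Z/3)$, $u_1,u_2$.
Put $a_i*w_i=w_i*a_i=w_{i+1}$, and let all other products of basis vectors be zero.
The ring of Definition \ref{ring} is then the ring in the statement.
Indeed, it satisfies the listed relations, and these relations reduce every power series to an element of $A[[t]]\oplus(A\otimes_kV)$.
So $R$ satisfies (AC) by Theorem \ref{ac}.

Define $\varepsilon(w_1)=\varepsilon(u_1)=1$, and let $\varepsilon$ vanish on the other basis vectors.
Given $m\ge1$, we construct a module $M$ with $m\le e(M,A_\varepsilon)<\infty$.
This shows that (UAC) fails.

Let $U=1+S$ be the unipotent $m\times m$ Jordan block, with $S$ upper triangular and nilpotent.
Define row vectors in $k^m$ by
$$
\gamma_1=(1,0,\dots,0),\qquad\gamma_{n+1}=\gamma_n((-1)^nU-1).
$$
The factor $(-1)^nU-1$ equals $S$ for even $n$.
For odd $n$ it is invertible if $\operatorname{char}k\ne2$, and equals $S$ otherwise.
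All these factors commute, so $\gamma_m\ne0$ and $\gamma_{2m+1}=0$.
Let $q\ge m$ be the largest integer with $\gamma_q\ne0$, and choose a column $\delta\in k^m$ with $(-1)^q\gamma_q\delta=1$.
With blocks of sizes $1,m,m,m$, set
$$
\xi_n=\begin{pmatrix}
0&w_1\gamma_n&w_2\gamma_n&w_3\gamma_n\\
(-1)^nu_1\delta&0&(-1)^na_1U&0\\
0&0&0&(-1)^na_2U\\
0&(-1)^na_3U&0&0
\end{pmatrix}.
$$

We verify (a) of Lemma \ref{cpx}.
Both $\xi_n+\xi_{n+1}$ and $\xi_n*\xi_{n+1}$ vanish outside the last three blocks of the first row.
In the $i$th of these blocks they equal $w_i(\gamma_n+\gamma_{n+1})$ and $(-1)^{n+1}w_i\gamma_nU$, respectively.
The sum is zero by the definition of $\gamma_{n+1}$.

We verify (b).
Let $W$ be the span of $w_1,w_2,w_3$, and let $L$ be the operator $\xi_n*-$.
Its image lies in $W^{1+3m}$.
Write an element of $W^{1+3m}$ in blocks as $\eta=(\eta_0,\eta_1,\eta_2,\eta_3)$.
Then $(L\eta)_0=0$, and with indices $1,2,3$ read modulo $3$,
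$$
(L\eta)_i=\pm(a_iU)*\eta_{i+1}\in w_{i+1}k^m.
$$
Hence $(L^2\eta)_i\in(a_i*w_{i+2})k^m=0$.
Thus $L^3=0$.

Finally, $\det(1+\varepsilon(\xi_n))=1-(-1)^n\gamma_n\delta$.
This is $0$ for $n=q$ and $1$ for $n>q$.
By Lemma \ref{cpx}, the module $M=\Coker\partial_1$ satisfies $e(M,A_\varepsilon)=q$.
\end{proof}

\begin{rem}
The variable $t$ is essential.
The same matrices give modules over the artinian ring $R/tR$ for which $e(-,A_\varepsilon)$ takes unbounded finite values.
By Remark \ref{dual}, $R/tR$ does not satisfy (AC).
Over $R$, Lemma \ref{double}(1) forces every nonzero finitely generated module to have unbounded Bass numbers, and this is what prevents the two arguments of Ext from being interchanged.
\end{rem}

\section{Trivial extensions of hereditary algebras}\label{s4}

This section reduces the study of Auslander bounds over certain algebras to the iteration of one functor.
Let $H$ be a finite-dimensional hereditary $k$-algebra and $X$ a finite-dimensional $H$-bimodule.
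Let $\Lambda=H\ltimes X$ be the trivial extension, so $X^2=0$.
We view $H$-modules as $\Lambda$-modules annihilated by $X$.
Unadorned tensor products are over $H$, syzygies are over $\Lambda$, and $\sim$ means isomorphism up to projective summands.

\begin{lem}\label{syz}
For each $\Lambda$-module $M$ there are $H$-modules $Y_1,Y_2$ with $\syz^2M\sim Y_1\oplus\syz Y_2$.
If $M$ is an $H$-module, one can take $Y_1=\Tor_1^H(M,X)$ and $Y_2=M\otimes X$.
\end{lem}

\begin{proof}
Choose an $H$-linear surjection $P\to M$ with $P$ projective over $H$.
Let $L$ be the kernel of the induced surjection $P\otimes\Lambda=P\oplus(P\otimes X)\to M$.
Put $K=L\cap(P\otimes X)$, so that $KX=0$ and $LX\subseteq K$.
The quotient $Q=L/K$ embeds in $P$, and so it is projective over $H$.
An $H$-linear section $Q\to L$ extends to a $\Lambda$-linear map $Q\otimes\Lambda\to L$, which restricts to a map $\phi:Q\otimes X\to K$.
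Put $Y_1=\Ker\phi$ and $Y_2=\Coker\phi$.

Take an $H$-projective resolution $0\to Q'\to P'\to Y_2\to0$, and lift $P'\to Y_2$ to $\rho:P'\to K$.
The resulting map $(Q\otimes\Lambda)\oplus(P'\otimes\Lambda)\to L$ is surjective.
Its kernel $W\sim\syz^2M$ is
$$
W=\{(z,x,z')\in(Q\otimes X)\oplus P'\oplus(P'\otimes X)\mid\phi(z)+\rho(x)=0\}.
$$
Forgetting $z$ gives an exact sequence $0\to Y_1\to W\to Q'\oplus(P'\otimes X)\to0$.
Its last term is the kernel of $P'\otimes\Lambda\to Y_2$.
Since $Q'$ is projective over $H$, there is an $H$-linear map $\tau:Q'\to Q\otimes X$ with $\phi\tau=-\rho|_{Q'}$.
As $X$ annihilates $Q\otimes X$, the map $(x,z')\mapsto(\tau(x),x,z')$ is a $\Lambda$-linear section.
Hence $W\sim Y_1\oplus\syz Y_2$.

If $M$ is an $H$-module, then $Q=\Ker(P\to M)$ and $K=P\otimes X$, and for the obvious section $\phi$ is induced by the inclusion $Q\to P$.
This gives the last assertion.
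\end{proof}

For the rest of the section, assume that $X$ is projective as a right $H$-module.
Let $\Psi=-\lten X$ act on the bounded derived category $\Db(H)$.
For $H$-modules $Y,Z$ put
$$
s(Y,Z)=\sup\{j\ge0\mid\Hom_{\Db(H)}(\Psi^jY,Z[i])\ne0\text{ for some }i\}.
$$
The next lemma is a special case of known formulas for trivial extensions; see \cite{PR,MY}.

\begin{lem}\label{ext}
For $H$-modules $Y,Z$ one has $s(Y,Z)\le e(Y,Z)\le s(Y,Z)+1$, where $e$ is computed over $\Lambda$.
\end{lem}

\begin{proof}
Let $P$ be an $H$-projective resolution of $Y$ of length at most one, and put $P_{(j)}=P\otimes X^{\otimes j}$.
This is a complex of projective $H$-modules in homological degrees $0$ and $1$ that represents $\Psi^jY$.
In particular, $\Hom_{\Db(H)}(\Psi^jY,Z[i])=0$ unless $i\in\{0,1\}$.

Consider the exact sequence $0\to P_{(j+1)}\to P_{(j)}\otimes\Lambda\to P_{(j)}\to0$ of complexes of $\Lambda$-modules.
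The middle term consists of projective $\Lambda$-modules.
Every chain map from it to $Z[i]$ factors through $P_{(j)}$, because $ZX=0$.
So the long exact sequence breaks into exact sequences
$$
0\to\Hom_{\Db(\Lambda)}(P_{(j+1)},Z[i-1])\to\Hom_{\Db(\Lambda)}(P_{(j)},Z[i])\to\Hom_{\Db(H)}(\Psi^jY,Z[i])\to0.
$$
The middle term is zero for $i<0$.
Starting from $(j,i)=(0,n)$, we obtain
$$
\dim_k\Ext_\Lambda^n(Y,Z)=\sum_{j=0}^n\dim_k\Hom_{\Db(H)}(\Psi^jY,Z[n-j]),
$$
and the assertion follows.
\end{proof}

\begin{prop}\label{crit}
Let $Y$ and $Z$ range over the indecomposable $H$-modules.
\begin{enumerate}[\rm(1)]
\item
$\Lambda$ satisfies {\rm(AC)} if and only if for each $Y$ the finite values of $s(Y,-)$ are bounded above.
\item
$\Lambda^\op$ satisfies {\rm(AC)} if and only if for each $Z$ the finite values of $s(-,Z)$ are bounded above.
\item
$\Lambda$ satisfies {\rm(UAC)} if and only if the finite values of $s$ are bounded above.
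\end{enumerate}
\end{prop}

\begin{proof}
The ``only if'' parts follow from Lemma \ref{ext} and Remark \ref{dual}.

For the converses, let $M,N$ be $\Lambda$-modules.
Apply Lemma \ref{syz} to $M$ over $\Lambda$ and to $DN$ over $\Lambda^\op$; that lemma needs no projectivity of $X$.
We get $H$-modules $Y_1,Y_2$ depending only on $M$, and $Z_1,Z_2$ depending only on $N$, with $\syz^2M\sim Y_1\oplus\syz Y_2$ and $\syz^2DN\sim DZ_1\oplus\syz DZ_2$.
Dimension shifting in both variables gives
$$
\Ext_\Lambda^n(M,N)\cong\bigoplus_{i,j\in\{1,2\}}\Ext_\Lambda^{n+i+j-6}(Y_i,Z_j)\qquad(n\ge5).
$$
Suppose $e(M,N)<\infty$.
Then $s(Y,Z)<\infty$ for all indecomposable summands $Y$ of $Y_1\oplus Y_2$ and $Z$ of $Z_1\oplus Z_2$.
If $b\ge0$ bounds these finitely many values, then $e(M,N)\le b+5$.
The three converses follow.
\end{proof}

\section{Algebras attached to self-maps of the projective line}\label{s5}

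In this section we choose $H$ and $X$ so that $\Psi$ pushes sheaves forward along maps $\PP^1\to\PP^1$.
In \cite{JS,Sm} the syzygy functor moves a point along an infinite orbit.
We use non-injective maps, for which all orbits are finite but may be very long.

The indecomposable coherent sheaves on $\PP^1=\PP^1_k$ are the line bundles $\OO(n)$ and the torsion sheaves $\OO_x/\mathfrak m_x^r$ at closed points $x$.
Put $h(E)=\dim_k\mathrm{H}^0(E)+\dim_k\mathrm{H}^1(E)$, so that $h(\OO(n))=|n+1|$.
We use two standard facts.
\begin{itemize}
\item[(F1)]
Let $\varphi:\PP^1\to\PP^1$ have degree $d\ge1$.
Then $\varphi_*$ is exact and preserves $h$.
It takes a bundle of rank $r$ to a bundle of rank $dr$, and a nonzero torsion sheaf at $x$ to a nonzero torsion sheaf at $\varphi(x)$.
In particular, $\varphi_*\OO(-1)\cong\OO(-1)^{\oplus d}$ and $\varphi_*\OO\cong\OO\oplus\OO(-1)^{\oplus(d-1)}$.
\item[(F2)]
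Indecomposable sheaves $E,G$ satisfy $\Ext^*(E,G)=0$ if and only if they are torsion sheaves at different points, or $(E,G)=(\OO(n),\OO(n-1))$ for some $n$.
\end{itemize}

\begin{dfn}
Let $\Gamma$ be a finite quiver in which each arrow $\alpha$ is labelled by a nonconstant morphism $\varphi_\alpha:\PP^1\to\PP^1$.
Let $C$ be the disjoint union of copies of $\PP^1$ indexed by the vertices.
Define an exact endofunctor $\Phi$ of $\coh C$ by
$$
(\Phi E)_v=\bigoplus_{\alpha:u\to v}(\varphi_\alpha)_*E_u.
$$
Let $T$ be the sheaf equal to $\OO(-1)\oplus\OO$ on each component.
Then $H=\End(T)$ is a product of Kronecker algebras, and $X=\Hom(T,\Phi T)$ is an $H$-bimodule via $g\cdot x\cdot g'=\Phi(g)xg'$.
We set $\Lambda_\Gamma=H\ltimes X$.
By (F1), each vertex contributes $4$ to $\dim_k\Lambda_\Gamma$, and each arrow of degree $d$ contributes $2d+2$.

For indecomposable sheaves $E,G$ at vertices $u,v$, let $S(E,G)$ be the set of lengths of paths $\gamma$ from $u$ to $v$ with $\Ext^*((\varphi_\gamma)_*E,G)\ne0$.
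Here $\varphi_\gamma$ is the composite of the labels along $\gamma$.
\end{dfn}

\begin{lem}\label{dict}
The right $H$-module $X$ is projective, and the equivalence $\RHom(T,-):\Db(\coh C)\to\Db(H)$ carries $\Phi$ to $\Psi$.
Up to shift, it matches indecomposable sheaves with indecomposable $H$-modules.
If $E,G$ correspond to $Y,Z$, then $s(Y,Z)=\sup S(E,G)$.
\end{lem}

\begin{proof}
By (F1), $\Phi T\in\add T$, so $X$ is projective.
By Beilinson's theorem \cite{B}, $\Db(\coh C)$ is the homotopy category of bounded complexes over $\add T$, and $\Hom(T,-)$ identifies it with the homotopy category of bounded complexes of projective $H$-modules.
The natural map $\Hom(T,E)\otimes X\to\Hom(T,\Phi E)$, $g\otimes x\mapsto\Phi(g)x$, is bijective for $E=T$ and hence for $E\in\add T$.
Applying it termwise identifies $\Phi$ with $\Psi$.
Both abelian categories are hereditary, so the indecomposable objects of their derived categories are the shifts of indecomposable sheaves and of indecomposable modules.
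Finally, $\Phi^jE$ is the direct sum of the sheaves $(\varphi_\gamma)_*E$ over the paths $\gamma$ of length $j$ starting at $u$.
\end{proof}

\begin{thm}\label{closed}
Let $k$ be algebraic over $\F_p$.
Then every $\Lambda_\Gamma$-module has a syzygy with a reducing sequence, and $\Lambda_\Gamma$ satisfies {\rm(AC)}.
\end{thm}

\begin{proof}
Let $M$ be a module, take $Y_1,Y_2$ as in Lemma \ref{syz}, and let $E_1,\dots,E_r$ be the sheaves corresponding to the indecomposable summands of $Y_1\oplus Y_2$.
Choose a finite subfield $F$ of $\overline k$ over which all the $\varphi_\alpha$ are defined.
Let $\Sigma$ be the set of closed points of $\PP^1_k$ that come from $\PP^1(F)$.
Enlarging $F$, we may assume that $\Sigma$ contains the supports of those $E_i$ that are torsion.
The set $\Sigma$ is finite and stable under every $\varphi_\alpha$.

Consider the indecomposable sheaves $E$ on $C$ with $h(E)\le\sum_ih(E_i)$ that are either line bundles or supported in $\Sigma$.
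There are finitely many, up to isomorphism.
By (F1), if $E$ is one of them, then so is every indecomposable summand of $\Phi E$.
Let $W$ be the direct sum of the corresponding $H$-modules.
Then $\Psi W\cong(W\otimes X)\oplus\Tor_1^H(W,X)[1]$ is a direct sum of shifts of summands of $W$.
So $W\otimes X$ and $\Tor_1^H(W,X)$ lie in $\add W$.
By Lemma \ref{syz}, the category $\add(W\oplus\syz W\oplus\Lambda_\Gamma)$ is closed under $\syz$ and contains $\syz^2M$.
Now apply Proposition \ref{bound}.
\end{proof}

From now on $f$ denotes the map $z\mapsto z^2+z$.
We write $k(x)$ for the simple sheaf at a closed point $x$.
The next proposition proves Theorem \ref{main2}(1).

\begin{prop}\label{one}
Let $\Gamma$ have one vertex and one loop labelled $f$, and let $\Lambda=\Lambda_\Gamma$.
Then $\dim_k\Lambda=10$ and $\Lambda^\op$ does not satisfy {\rm(AC)}.
The algebra $\Lambda$ satisfies {\rm(AC)} if and only if $k$ is algebraic over a finite field.
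\end{prop}

\begin{proof}
For each $n$ choose a closed point $x_n$ with $f^n(x_n)=-1$.
Since $f(-1)=f(0)=0$, an orbit passes through $-1$ at most once.
By (F1) and (F2), $S(k(x_n),k(-1))=\{n\}$.
So $\Lambda^\op$ fails (AC) by Proposition \ref{crit}(2).

If $k$ is algebraic over a finite field, then Theorem \ref{closed} applies.
Otherwise some $x\in k$ has an infinite orbit: take $x=1$ in characteristic zero, and a transcendental element in positive characteristic.
Then $S(k(x),k(f^n(x)))=\{n\}$ for all $n$, and Proposition \ref{crit}(1) shows that $\Lambda$ fails (AC).
\end{proof}

To obtain (AC) on both sides, we add a detour through a second vertex.
It prevents a point from being reached only once after a very long walk.
Let $\operatorname{char}k=p$, let $\Fr$ be the $k$-morphism $z\mapsto z^p$, and put $g=f\circ\Fr=\Fr\circ f$.
Let $\Gamma$ have vertices $a,b$ and the five labelled arrows
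$$
a\xrightarrow{\ f\ }a,\qquad a\xrightarrow{\ g\ }b,\qquad b\xrightarrow{\ g\ }b,\qquad b\xrightarrow{\ \id\ }b,\qquad b\xrightarrow{\ \id\ }a.
$$
Then $\dim_k\Lambda_\Gamma=8p+26$, and the following proves Theorem \ref{main2}(2).

\begin{prop}\label{two}
Let $k$ be algebraic over $\F_p$, and let $\Lambda=\Lambda_\Gamma$ for this quiver.
Then $\Lambda$ and $\Lambda^\op$ satisfy {\rm(AC)}.
They satisfy {\rm(UAC)} if and only if $k$ is finite.
\end{prop}

\begin{proof}
Theorem \ref{closed} gives (AC) for $\Lambda$.

Let $E,G$ be indecomposable sheaves such that $S(E,G)$ is finite and nonempty.
A path that visits $b$ can be lengthened at will by the loop $\id$ without changing $\varphi_\gamma$.
So no path contributing to $S(E,G)$ visits $b$.
In particular $E$ and $G$ lie at $a$, and $j\in S(E,G)$ if and only if $\Ext^*(f^j_*E,G)\ne0$.

We claim that $E$ and $G$ are both torsion.
If exactly one of them is torsion, then every $j$ lies in $S(E,G)$ by (F1) and (F2).
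Suppose that both are line bundles.
If $E=\OO(-1)$, then $f^j_*E$ is a sum of copies of $E$, so the condition on $j$ holds always or never.
If $E\ne\OO(-1)$, then $f^j_*E$ has rank $2^j$ and $h(f^j_*E)=h(E)>0$.
For $2^j>h(E)$ it therefore has $\OO(-1)$ and some other line bundle as summands, and $j\in S(E,G)$ by (F2).
Each case contradicts the assumption on $S(E,G)$, which proves the claim.

Let $x,x'$ be the supports of $E,G$.
Choose $d\ge1$ with $\Fr^d(x')=x'$, which is possible since $k$ is algebraic over $\F_p$.
Let $j\in S(E,G)$, so that $f^j(x)=x'$.
Suppose $j\ge d$.
Follow the loop $f$ at $a$ exactly $j-d$ times, go to $b$, follow the loop $g$ exactly $d-1$ times, and return to $a$.
The composite of the labels is $\Fr^df^j$, which sends $x$ to $x'$.
This is a contributing path that visits $b$, a contradiction.
Hence $\sup S(E,G)<d$, and $d$ depends only on $G$.
By Proposition \ref{crit}(2), $\Lambda^\op$ satisfies (AC).
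If $|k|=p^r$, then $\Fr^r$ fixes every closed point, so (UAC) holds by Proposition \ref{crit}(3).

Now let $k$ be infinite, and fix $n\ge1$.
For a closed point $x$, let $\pi(x)$ be the least $i\ge0$ such that $f^i(x)$ is periodic under $f$.
It is finite because all orbits are finite.
One has $\pi(f(x))=\max\{\pi(x)-1,0\}$.
Since $\Fr$ permutes the closed points and commutes with $f$, one also has $\pi(\Fr(x))=\pi(x)$.

Let $F\subseteq k$ be a finite subfield.
The periodic elements of $F$ lie in $f(F)$, which has at most $(|F|+1)/2$ elements because $f(z)=f(-1-z)$.
Taking $F$ large, we find $x'\in F$ with $\pi(x')>0$ and $\Fr^l(x')\ne x'$ for $1\le l\le n$.
Choose a closed point $x$ with $f^n(x)=x'$.
Then $\pi(x)=\pi(x')+n$.

For a path $\gamma$ from $a$ to $a$ one has $\varphi_\gamma=\Fr^lf^i$ with $0\le l\le i$, and $l=0$ only if $\gamma$ does not visit $b$.
Suppose $\varphi_\gamma(x)=x'$.
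Comparing the values of $\pi$ gives $i=n$.
Then $\Fr^l(x')=x'$ with $l\le n$, so $l=0$.
Thus, with both sheaves placed at $a$, we have $S(k(x),k(x'))=\{n\}$.
As $n$ is arbitrary, (UAC) fails by Proposition \ref{crit}(3) and Remark \ref{dual}.
\end{proof}

\begin{rem}
The failure of (UAC) above does not come from modules of finite projective dimension.
In both quivers, every vertex is the source of an arrow and the target of an arrow.
So $\Psi$ annihilates no nonzero object, and $H$ is a direct summand of $\Psi H$ by (F1).
Hence $s(Y,DH)=s(H,Y)=\infty$ for every nonzero $H$-module $Y$.
By Lemma \ref{ext}, $Y$ has infinite projective and injective dimension over $\Lambda$.
Lemma \ref{syz} then shows that $\Lambda$ and $\Lambda^\op$ have finitistic dimension at most two.
\end{rem}

\begin{rem}
Two cases are not settled here.
The ring in Theorem \ref{main1} is not Cohen--Macaulay, and we do not know whether (AC) implies (UAC) for Cohen--Macaulay local rings.
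By \cite{CH2}, that question is equivalent to the one for commutative artinian local rings.
Also, all our examples need a residue field that is algebraic over a finite field, and we do not know whether examples exist over other fields.
\end{rem}

\end{document}
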